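# A Short Proof of the Secure Channel Simulation Inner Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper one estimate on the output entropy of a random superposition code is used to reprove the inner bound of Gohari, Yassaee and Aref for secure channel simulation. The estimate accounts for encoding, decoding, simulation and strong secrecy. An exact divergence identity handles all rounds at once, and the rates are assigned explicitly. The same code proves their result on simultaneous key generation, with the key taken to be a substring of the codeword index.

## I. Introduction

In secure channel simulation, two terminals with correlated sources talk over a public channel in order to produce outputs with a prescribed joint distribution. The discussion must tell an eavesdropper nothing new about a designated sequence. Gohari, Yassaee and Aref [1, Thm. 2] gave an inner bound for this problem, extending the two-terminal achievability result of Tyagi, Narayan and Gupta [2] on secure computation. They also showed that a secret key can be generated at the same time [1, Thm. 3], which connects the problem to the key agreement bound of [3].

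The proof in [1] uses the output statistics of random binning theorem [4] and the Slepian–Wolf theorem. It builds on [5], where two protocols are compared by induction on the rounds and an auxiliary shared randomness is then removed. It ends with a Fourier–Motzkin elimination of two auxiliary rates per round, whose details are deferred to a longer version.

We prove both theorems of [1] without these steps. The divergence between an ideal distribution and the actual protocol is written exactly as a sum of entropy terms. Lemma 1 bounds each term, and it also gives the simulation and secrecy requirements. Its proof is one conditional expectation followed by Jensen's inequality. The only other tools are basic properties of entropy and the inequalities of Pinsker and Fano.

The ingredients have precedents. Defining an encoder through an ideal distribution is the likelihood encoder method of Cuff [6] and of Song, Cuff and Poor [7], which is applied to secure synthesis with superposition codes in [8]. The closest work is by Liu, Cuff and Verdú [9]. They use a layered code with two indices per layer, as we do, to prove the case of [1, Thm. 3] with no simulated outputs, protected sequence, eavesdropper source or preshared key. Their analysis uses soft covering and total variation approximations. Decoders that sample from a posterior, and the joint treatment of covering and packing by Jensen's inequality, appear in [10].

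Formulas for the output entropy of a random code as a minimum appear, to first order in the blocklength, in [11]. The computation in Lemma 1 follows Hayashi's resolvability bound [12]; see also [13], and [14] for two layers. Deriving secrecy from resolvability is also known [12], [15]. What is added here is the reduction of the whole of the two theorems to this one computation.

Section II proves the entropy estimate. Section III constructs the code and proves the inner bound. Section IV adds the secret key.

**Notation:** Alphabets are finite and logarithms are binary. We write $[a:b]=\{a,\dots,b\}$, $F_{\le j}=(F_1,\dots,F_j)$, $F_{<j}=F_{\le j-1}$ and $F=F_{\le r}$. Bold letters are sequences of length $n$, and $p$ applied to sequences is the product pmf. The length of a bit string $K$ is $|K|$. The symbol $\epsilon_n$ stands for a bound of the form $2^{-\gamma n}$, valid for large $n$, where $\gamma>0$ may change between occurrences. We write $P\approx Q$ if the total variation distance is at most $\epsilon_n$.

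## II. Output Entropy of Random Superposition Codes

One layer shows the idea. Choose uniformly among $2^{nR}$ random codewords $\mathbf F$ and send the chosen one through a channel $p(v|f)$. The output can be described directly with $nH(V)$ bits, or by way of the index with $nR+nH(V|F)$ bits. Its entropy given the codebook is essentially the smaller of these costs. If the first is smaller, the output looks i.i.d. If the second is smaller, the output determines the index. With $r$ layers there are $r+1$ descriptions to compare.

Fix a pmf $p(f,w)$. Let $U$ be a uniform bit string, called the *path*, with prefixes $U_0,U_1,\dots,U_r=U$ of fixed non-decreasing lengths. The codebook $C$ is independent of $U$ and is drawn layer by layer. For $j\in[1:r]$, each value $u_j$ of $U_j$ receives a codeword
$$\mathbf f_j(u_j)\sim p\big(\,\cdot\mid \mathbf f_1(u_1),\dots,\mathbf f_{j-1}(u_{j-1})\big),$$
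independently given the earlier layers. Let $\mathbf f(u)$ be the $r$ codewords along $u$. Put $\mathbf F=\mathbf f(U)$ and draw $\mathbf W$ from $p(\cdot|\mathbf F)$. We call this the *ideal experiment*. Given $C$, its pmf is
$$Q(u,\mathbf w)=2^{-|U|}\,p(\mathbf w|\mathbf f(u)).$$
Averaged over $C$, the pair $(\mathbf F,\mathbf W)$ is i.i.d. according to $p$.

Let $V$ be a function of $W$. Let $G$ consist of the bits of $U$ in some fixed positions, and call the other bits *hidden*. Put $h_0=0$, and for $j\ge1$ let $h_j$ be the number of hidden bits in $U_j$. The description costs are
$$c_j=h_j+nH(V|F_{\le j}),\qquad j\in[0:r].$$
Let $j_0$ be the largest $j$ with $h_j=0$.

**Lemma 1.** *Fix $\delta>0$. Suppose that $m\in[j_0:r]$ satisfies $c_j\ge c_m+n\delta-O(1)$ for every other $j\in[j_0:r]$. Then*
$$H(\mathbf V|G,C)\ge c_m-\epsilon_n .$$

*Proof.* Form $U'$ from $U$ by flipping each hidden bit with probability $1/2$, independently of everything else. Given $(C,U,\mathbf W)$, the path $U'$ is uniform among the paths consistent with $G$. Hence
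$$Q(\mathbf V|G)=\mathbb E\big[\,p(\mathbf V|\mathbf f(U'))\;\big|\;C,U,\mathbf W\big].$$
Let $J$ be the number of $j\in[1:r]$ with $U'_j=U_j$. It depends only on the flips, and it satisfies $J\ge j_0$ and $\Pr(J=j)\le 2^{-h_j}$.

Condition on $(U,U',\mathbf F,\mathbf W)$. The first $J$ codewords along $U'$ are $\mathbf F_{\le J}$. The others lie off the path $U$, so their joint law is still $p(\cdot|\mathbf F_{\le J})$. Averaging over them turns $p(\mathbf V|\mathbf f(U'))$ into $p(\mathbf V|\mathbf F_{\le J})$. Therefore
$$\mathbb E\big[Q(\mathbf V|G)\,\big|\,\mathbf F,\mathbf W\big]\le\sum_{j=j_0}^r\lambda_j,\qquad \lambda_j:=2^{-h_j}p(\mathbf V|\mathbf F_{\le j}).$$
Since $-\mathbb E\log\lambda_j=c_j$, Jensen's inequality gives, for $0<\rho\le1$,
$$
\begin{aligned}
H(\mathbf V|G,C)=-\mathbb E\log Q(\mathbf V|G)
&\ge c_m-\mathbb E\log\Big(1+\sum_{j\ne m}\lambda_j/\lambda_m\Big)\\
&\ge c_m-\frac1{\rho\ln2}\sum_{j\ne m}\mathbb E\big[(\lambda_j/\lambda_m)^\rho\big].
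\end{aligned}
$$
Here $j$ ranges over $[j_0:r]$, and the last step uses $\rho\ln(1+\sum t_j)\le\ln(1+\sum t_j^\rho)\le\sum t_j^\rho$ for $t_j\ge0$.

Now $\log(\lambda_j/\lambda_m)$ equals $c_m-c_j$ plus a sum of $n$ i.i.d. copies of a bounded, zero-mean variable $\xi_j$. As $\mathbb E\,2^{\rho\xi_j}=1+O(\rho^2)$, we can fix $\rho$ so that $\mathbb E\,2^{\rho\xi_j}\le2^{\rho\delta/2}$ for all $j$. Each expectation in the last sum is then at most $2^{-n\rho\delta/2+O(1)}$. ∎

When $m=0$, the conclusion can be written as
$$\mathbb E\,D\big(Q_{\mathbf VG}\,\big\|\,p_{\mathbf V}\times\mathrm{unif}_G\big)=nH(V)-H(\mathbf V|G,C)\le\epsilon_n,\tag{1}$$
where $\mathrm{unif}_G$ is the uniform pmf and the expectation is over $C$.

## III. Two-Terminal Secure Channel Simulation

We use the model of [1], [5]. Write $X=(X_1,X_2)$, $Y=(Y_1,Y_2)$ and $W=(X,Y,Z,S)$. The target pmf is
$$p(w)=p(x,z)\,p(y|x)\,p(s|x,y,z).$$
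Alice, Bob and Eve observe $\mathbf X_1$, $\mathbf X_2$ and $\mathbf Z$, which are i.i.d. according to $p(x,z)$. Alice and Bob may randomize privately. They share a uniform secret string $\omega$ of $\lfloor nR_0\rfloor$ bits, independent of the sources. They exchange public messages $K=(K_1,\dots,K_r)$, with Alice speaking in the odd rounds, and then output $\mathbf Y_1$ and $\mathbf Y_2$. The sequence $\mathbf S$ is obtained by applying the memoryless channel $p(s|x,y,z)$ to the sources and these outputs.

As usual, communication rates are asymptotic:
$$\limsup_{n\to\infty}\frac1n\sum_{i\text{ odd}}|K_i|\le R_{12},\qquad \limsup_{n\to\infty}\frac1n\sum_{i\text{ even}}|K_i|\le R_{21}.$$
This corresponds to the closure taken in [5]. All rates are non-negative. We take them to be finite, since an infinite rate can be replaced by a large one.

Let $A_i$ and $B_i$ be the sources of the sender and the receiver in round $i$. Thus $(A_i,B_i)$ is $(X_1,X_2)$ for odd $i$ and $(X_2,X_1)$ for even $i$. Call an extension $p(f,w)$ of the target *admissible* if it has the Markov chains
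$$
\begin{gathered}
F_i-F_{<i}A_i-B_iZ\quad(i\in[1:r]),\qquad S-XYZ-F,\\
Y_1-FX_1-X_2Y_2Z,\qquad Y_2-FX_2-X_1Y_1Z .
\end{gathered}
$$
Such a pmf factors as
$$p(f,w)=p(x,z)\Big[\prod_{i=1}^r p(f_i|f_{<i},a_i)\Big]p(y_1|f,x_1)\,p(y_2|f,x_2)\,p(s|x,y,z).\tag{2}$$

### A. Simulation without a secrecy constraint

We first prove the achievability part of [5, Thm. 1]. The variables $Z$ and $S$ are carried along so that the same code can be used afterwards.

**Theorem 1.** *Suppose that an admissible pmf satisfies*
$$R_{12}\ge I(X_1;F|X_2),\tag{3}$$
$$R_{21}\ge I(X_2;F|X_1),\tag{4}$$
$$R_0+R_{12}\ge I(X_1;F|X_2)+I(F_1;Y|X),\tag{5}$$
$$R_0+R_{12}+R_{21}\ge I(X_1;F|X_2)+I(X_2;F|X_1)+I(F;Y|X).\tag{6}$$
*Then there are $r$-round codes of rates $(R_0,R_{12},R_{21})$ for which the total variation distance between the law of $\mathbf W$ and the i.i.d. target tends to zero.*

*Proof.* **1) Lengths.** Put
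$$\alpha_i=I(F_i;A_i|F_{<i})=I(F_i;X|F_{<i}),\qquad \beta_i=I(F_i;B_i|F_{<i}).$$
We have $\alpha_i-\beta_i=I(F_i;A_i|B_iF_{<i})\ge0$ and $I(F_i;B_i|A_iF_{<i})=0$. By the chain rule, the differences $\alpha_i-\beta_i$ therefore sum to $I(X_1;F|X_2)$ over odd $i$, and to $I(X_2;F|X_1)$ over even $i$.

Each terminal spends all its spare rate the first time it speaks. Let
$$e_1=R_{12}-I(X_1;F|X_2),\qquad e_2=R_{21}-I(X_2;F|X_1),\qquad e_i=0\ \ (i>2).$$
Fix $\delta>0$. Use the codebook of Section II with $U_0=\omega$ and $U_i=(U_{i-1},K_i,L_i)$, where
$$|K_i|=\lceil n(\alpha_i-\beta_i+e_i+2\delta)\rceil,\qquad |L_i|=\lfloor n\max\{\beta_i-\delta,0\}\rfloor.$$
In particular,
$$|K_i|+|L_i|\ge n(\alpha_i+e_i+\delta)-1.\tag{7}$$
Only the $K_i$ will be sent, so the rates exceed $R_{12}$ and $R_{21}$ by at most $2r\delta$. Here and in Theorems 2 and 3, it suffices to treat each small fixed $\delta$ and then let $\delta\to0$ slowly with $n$.

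**2) Protocol.** Each terminal keeps its own copy of the path, starting from $\omega$. In round $i$, each uses its own copy as $u_{i-1}$.

- The sender draws $(k_i,l_i)$ from $Q(k_i,l_i|u_{i-1},\mathbf a_i)$ and announces $k_i$.
- The receiver draws its copy of $l_i$ from $Q(l_i|u_{i-1},k_i,\mathbf b_i)$.

At the end Alice holds a path $u$ and Bob a path $\hat u$. They draw their outputs from $p(\mathbf y_1|\mathbf f(u),\mathbf x_1)$ and $p(\mathbf y_2|\mathbf f(\hat u),\mathbf x_2)$. Conditional pmfs given null events are chosen arbitrarily. Let $P(u,\hat u,\mathbf w)$ be the resulting pmf given $C$. Extend $Q$ to the same space by setting $\hat U=U$.

**3) The protocol is close to the ideal experiment.** The factors of $P$ and $Q$ that generate $\omega,\mathbf z,\mathbf y,\mathbf s$ are the same, by (2). So on the support of $Q$,
$$\frac{Q(u,u,\mathbf w)}{P(u,u,\mathbf w)}=\frac{p(\mathbf x|\mathbf f(u))}{p(\mathbf x)}\prod_{i=1}^r\frac{2^{-|K_i|-|L_i|}}{Q(k_i,l_i|u_{i-1},\mathbf a_i)\;Q(l_i|u_{i-1},k_i,\mathbf b_i)}.$$
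Take logarithms and average over $Q$ and $C$. The first factor contributes $nI(F;X)=n\sum_i\alpha_i$, and we obtain the identity
$$
\begin{aligned}
\mathbb E\,D(Q\|P)={}&\sum_{i=1}^r\big[\,n\alpha_i-I(K_iL_i;\mathbf A_i|U_{i-1},C)\,\big]\\
&+\sum_{i=1}^r\big[\,|L_i|-I(L_i;\mathbf B_i|U_{i-1},K_i,C)\,\big].
\end{aligned}\tag{8}
$$
All quantities on the right refer to the ideal experiment, so no error has to be tracked from one round to the next.

We show that each bracket is at most $\epsilon_n$. Let $V$ be $X_1$ or $X_2$. Since $(U_i,C)$ determines $\mathbf F_{\le i}$,
$$H(\mathbf V|U_i,C)\le nH(V|F_{\le i}).\tag{9}$$
Also $I(F_j;V|F_{<j})\le\alpha_j$. So whenever $K_j$ and $L_j$ are hidden, (7) gives
$$c_j-c_{j-1}\ge|K_j|+|L_j|-n\alpha_j\ge n\delta-1.\tag{10}$$

*Sender.* Take $V=A_i$ and $G=U_{i-1}$, so that $j_0=i-1$. By (10), Lemma 1 applies with $m=i-1$ and gives
$$H(\mathbf A_i|U_{i-1},C)\ge nH(A_i|F_{<i})-\epsilon_n.$$
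Subtracting (9) yields $I(K_iL_i;\mathbf A_i|U_{i-1},C)\ge n\alpha_i-\epsilon_n$.

*Receiver.* If $L_i$ is empty, the bracket is zero. Otherwise take $V=B_i$ and $G=(U_{i-1},K_i)$. Then $j_0=i-1$ and $c_{i-1}-c_i=n\beta_i-|L_i|\ge n\delta$, while (10) holds for $j>i$. Lemma 1 applies with $m=i$ and gives
$$H(\mathbf B_i|U_{i-1},K_i,C)\ge|L_i|+nH(B_i|F_{\le i})-\epsilon_n.$$
Subtracting (9) yields $I(L_i;\mathbf B_i|U_{i-1},K_i,C)\ge|L_i|-\epsilon_n$. Hence
$$\mathbb E\,D(Q\|P)\le\epsilon_n.\tag{11}$$

**4) The ideal experiment is close to the target.** Take $V=W$ and hide every bit. By (2) we have $F-XY-ZS$, so
$$I(F_{\le j};W)=\sum_{i\le j}\alpha_i+I(F_{\le j};Y|X).$$
For $j\ge1$, (7) now gives
$$
\begin{aligned}
c_j-c_0&=|U_j|-nI(F_{\le j};W)\\
&\ge n\Big[R_0+\sum_{i\le j}e_i-I(F_{\le j};Y|X)\Big]+n\delta-O(1).
\end{aligned}
$$
The bracket is non-negative, by (5) when $j=1$ and by (6) when $j\ge2$. Thus (1) gives
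$$\mathbb E\,D(Q_{\mathbf W}\|p_{\mathbf W})\le\epsilon_n.\tag{12}$$

Fix a codebook for which the sum of the divergences in (11) and (12) is at most its mean. By Pinsker's inequality, $P\approx Q$ and $Q_{\mathbf W}\approx p_{\mathbf W}$. Hence $P_{\mathbf W}\approx p_{\mathbf W}$. ∎

### B. Simulation in the presence of an eavesdropper

The strong secrecy requirement of [1] is that, under the law induced by the code,
$$\lim_{n\to\infty}\big|I(\mathbf S;\mathbf Z,K)-nI(S;Z)\big|=0.\tag{13}$$
The main theorem of [1] is the following.

**Theorem 2** ([1, Thm. 2]). *Suppose that an admissible pmf satisfies (3)–(6) and*
$$I(F_{\le j};SZ)+I(X_1;X_2|F_{\le j})<R_0+I(X_1;X_2)\qquad\text{for all }j\in[1:r].\tag{14}$$
*Then the codes in Theorem 1 can be chosen to satisfy (13) as well.*

*Discussion.* Expanding $I(A_iF_i;B_i|F_{<i})$ in two ways gives $I(X_1;X_2|F_{<i})=\beta_i+I(X_1;X_2|F_{\le i})$. Summing over $i\le j$,
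$$\sum_{i\le j}\beta_i=I(X_1;X_2)-I(X_1;X_2|F_{\le j}).\tag{15}$$
So (14) reads $R_0+\sum_{i\le j}\beta_i>I(F_{\le j};SZ)$. It asks that, at every depth, the unannounced bits of the path exceed the information that $(\mathbf S,\mathbf Z)$ carries about the codewords up to that depth. This is the hypothesis of Lemma 1 with $m=0$.

*Proof.* Keep the same construction, and take $V=(S,Z)$ and $G=K$. For $j\ge1$,
$$h_j=|\omega|+\sum_{i\le j}|L_i|\ge n\Big(R_0+\sum_{i\le j}\beta_i-r\delta\Big)-O(1).\tag{16}$$
Let $(r+1)\delta$ be smaller than every gap in (14). Then (15) and (16) give
$$c_j-c_0=h_j-nI(F_{\le j};SZ)\ge n\delta-O(1),\tag{17}$$
and (1) gives
$$\mathbb E\,D\big(Q_{\mathbf S\mathbf ZK}\,\big\|\,p_{\mathbf S\mathbf Z}\times\mathrm{unif}_K\big)\le\epsilon_n.\tag{18}$$
Fix a codebook for which the sum of the divergences in (11), (12) and (18) is at most its mean. Pinsker's inequality gives $P_{\mathbf W}\approx p_{\mathbf W}$ as before. Since Alice's path contains the actual transcript $K$, it also gives
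$$P_{\mathbf S\mathbf ZK}\approx p_{\mathbf S\mathbf Z}\times\mathrm{unif}_K.$$

Under the pmf on the right, $I(\mathbf S;\mathbf Z,K)=nI(S;Z)$. If two pmfs on $N$ points are at total variation distance $\theta$, their entropies differ by at most $\theta\log N+H_b(\theta)$, where $H_b$ is the binary entropy. This is Fano's inequality applied to an optimal coupling. Here $\log N=O(n)$ and $\theta$ is exponentially small. Applying the bound to the three entropies that make up $I(\mathbf S;\mathbf Z,K)$ proves (13). ∎

## IV. Secure Channel Simulation with Key Generation

Now Alice and Bob also output strings $T$ and $\hat T$ of $\lceil nR_{SK}\rceil$ bits. These form a secret key of rate $R_{SK}$ if
$$\Pr(T\ne\hat T)\to0,\qquad |T|-H(T)\to0,\qquad I(T;\mathbf S,\mathbf Z,K)\to0.\tag{19}$$

**Theorem 3** ([1, Thm. 3]). *Under the hypotheses of Theorem 2, the codes can in addition generate a secret key of any rate*
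$$R_{SK}<R_0+I(X_1;X_2)-I(X_1;X_2|F)-I(F;SZ).\tag{20}$$

**Remark 1.** By (15), the right side of (20) equals $R_0+\sum_{i=1}^r\big(\beta_i-I(F_i;SZ|F_{<i})\big)$. This is the other form of the bound stated in [1].

*Proof.* Let $h_j$ be as in (16), and let $(r+1)\delta$ also be smaller than the gap in (20). By (15) and (16),
$$h_r-\lceil nR_{SK}\rceil\ge nI(F;SZ)+n\delta-O(1).\tag{21}$$
So for large $n$ we can define $T$ as the last $\lceil nR_{SK}\rceil$ bits of $(\omega,L_1,\dots,L_r)$ in Alice's path. Let $\hat T$ be the same bits of Bob's path.

Take $V=(S,Z)$ and $G=(K,T)$. The number of hidden bits in $U_j$ is now $\min\{h_j,\,h_r-|T|\}$. By (17) and (21), this is at least $nI(F_{\le j};SZ)+n\delta-O(1)$ for every $j\ge1$. Hence (1) gives (18) with $(K,T)$ in place of $K$. Choosing the codebook as before, we get $P\approx Q$, $P_{\mathbf W}\approx p_{\mathbf W}$ and
$$P_{\mathbf S\mathbf ZKT}\approx p_{\mathbf S\mathbf Z}\times\mathrm{unif}_K\times\mathrm{unif}_T.$$
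The two paths agree under $Q$, so $\Pr(T\ne\hat T)\le\epsilon_n$. The continuity bound in the proof of Theorem 2 gives (13) and the other two limits in (19). ∎

## References

[1] A. Gohari, M. H. Yassaee and M. R. Aref, "Secure channel simulation," IEEE Information Theory Workshop, 2012. arXiv:1207.3513.

[2] H. Tyagi, P. Narayan and P. Gupta, "When is a function securely computable?," IEEE Trans. IT, 57(10), 2011.

[3] A. Gohari and V. Anantharam, "Information-theoretic key agreement of multiple terminals: Part I," IEEE Trans. IT, 56(8), 2010.

[4] M. H. Yassaee, M. R. Aref and A. Gohari, "Achievability proof via output statistics of random binning," arXiv:1203.0730.

[5] M. H. Yassaee, A. Gohari and M. R. Aref, "Channel simulation via interactive communications," arXiv:1203.3217.

[6] P. Cuff, "Distributed channel synthesis," IEEE Trans. IT, 59(11), 2013. arXiv:1208.4415.

[7] E. C. Song, P. Cuff and H. V. Poor, "The likelihood encoder for lossy compression," IEEE Trans. IT, 62(4), 2016.

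[8] S. Satpathy and P. Cuff, "Secure cascade channel synthesis," arXiv:1506.00194.

[9] J. Liu, P. Cuff and S. Verdú, "Secret key generation with limited interaction," arXiv:1601.00899.

[10] M. H. Yassaee, M. R. Aref and A. Gohari, "A technique for deriving one-shot achievability results in network information theory," ISIT, 2013. arXiv:1303.0696.

[11] B. Bandemer, A. El Gamal and Y.-H. Kim, "Optimal achievable rates for interference networks with random codes," arXiv:1210.4596.

[12] M. Hayashi, "Exponential decreasing rate of leaked information in universal random privacy amplification," IEEE Trans. IT, 57(6), 2011.

[13] J. Hou and G. Kramer, "Informational divergence approximations to product distributions," arXiv:1302.0215.

[14] S. Watanabe and Y. Oohama, "Broadcast channels with confidential messages by randomness constrained stochastic encoder," arXiv:1201.6468.

[15] M. R. Bloch and J. N. Laneman, "Strong secrecy from channel resolvability," arXiv:1105.5419.
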